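\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\varnothing}
\newcommand{\scal}[2]{\langle #1\mid #2\rangle}
\newcommand{\menge}[2]{\big\{#1~\big|~#2\big\}}
\newcommand{\cconv}{\overline{\operatorname{conv}}\,}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
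\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Sharp conditions for the convergence of under-relaxed
cycles of nonexpansive operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
De Pierro conjectured that the limit cycles of under-relaxed periodic
projections tend to a least-squares solution as the relaxation parameter
$\eps$ vanishes. This is known to be false in general. We determine
exactly which configurations of least-squares residuals force the
conjecture to hold, both for projectors and for arbitrary nonexpansive
operators. For projectors in an infinite-dimensional Hilbert space, the
condition is that all the residuals span the same subspace. Convergence
is then strong, with no boundedness, stability, or compactness
assumption, and we find its exact worst-case order, which is $\eps$ or
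$\sqrt\eps$. In particular, the conjecture holds for all families of $m$
sets if and only if $m=2$ or the dimension is at most $2$. We also show
that stability of the cycles alone does not imply their convergence, and
that the conjecture fails for three closed affine subspaces.
\end{abstract}

\section{Introduction}

When nonexpansive operators without a common fixed point are applied
periodically, the iterates typically approach a cycle, which need not
solve any variational problem. Under-relaxation makes the cycles
smaller, and one expects them to collapse onto a fixed point of the
average of the operators. The purpose of this paper is to delimit the
validity of this principle. Our setting is the following.

\begin{assumption}\label{h:1}
$\HH\neq\{0\}$ is a real Hilbert space, $m\geq2$, $I=\{1,\ldots,m\}$,
and $(T_i)_{i\in I}$ are nonexpansive operators on $\HH$. We write
$A_i=\Id-T_i$,
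\begin{equation}
T=\frac1m\sum_{i\in I}T_i,\qquad
R^\eps=(\Id-\eps A_m)\circ\cdots\circ(\Id-\eps A_1),\qquad
F^\eps=\Fix R^\eps,
\end{equation}
and we suppose that $S=\Fix T\neq\emp$.
\end{assumption}

Self-maps of a closed convex set $D$ are covered by passing to
$T_i\circ P_D$, which changes neither $S$, nor $F^\eps$, nor the orbits
issued from $D$. An \emph{$\eps$-cycle} is a tuple $(z_0,\ldots,z_m)$
such that
\begin{equation}
z_m=z_0\quad\text{and}\quad
(\forall i\in I)\quad z_i=z_{i-1}-\eps A_iz_{i-1}.
\end{equation}
It is determined by $z_0\in F^\eps$. If $0<\eps<1$ and $F^\eps\neq\emp$,
then, for every $y_0\in\HH$, the sequence $((R^\eps)^ky_0)_{k\in\NN}$
converges weakly to a point $Q^\eps y_0\in F^\eps$
\cite[Theorem~5.22]{BC}. Bounded families of $\eps$-cycles have diameter
$O(\eps)$, so this point governs the behavior of the whole limit cycle.

\begin{definition}
The family $(T_i)_{i\in I}$ has the \emph{De Pierro property} if
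$F^\eps\neq\emp$ for all small $\eps>0$ and, for every $y_0\in\HH$,
$Q^\eps y_0$ converges weakly to a point of $S$ as $\eps\to0$. It has
the \emph{strong De Pierro property} if the convergence is strong.
\end{definition}

For projectors onto closed convex sets $(C_i)_{i\in I}$, $S$ is the set
of minimizers of $\sum_{i\in I}d_{C_i}^2$, and the property was
conjectured by De Pierro \cite{DP}; see \cite{CZ} for a survey. As in
\cite{BCC,CRW}, the limit is not required to be $P_Sy_0$. The property
holds for affine subspaces of Euclidean spaces \cite{CEG} and for
translates of regular families of subspaces of Hilbert spaces \cite{BE}.
Baillon, Combettes, and Cominetti \cite{BCC} treated general
nonexpansive operators by comparing the iterates, on bounded time
intervals, with the solution of
\begin{equation}\label{e:flow}
x'(t)=-\sum_{i\in I}A_ix(t),\qquad x(0)=y_0
\end{equation}
(we have rescaled time by the factor $m$). This solution converges
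weakly to a point $Qy_0\in S$ \cite{Bruck}. According to
\cite[Theorem~3.4]{BCC}, $Q^\eps y_0\to Qy_0$ provided that $x(t)$
converges \emph{strongly} and that the cycles are \emph{stable}, i.e.,
\begin{equation}\label{e:stab}
(\forall z\in S)\quad\lim_{\eps\to0}d_{F^\eps}(z)=0.
\end{equation}
This covers two convex sets in finite dimension
\cite[Corollary~3.5]{BCC}. On the other hand, Cominetti, Roshchina, and
Williamson \cite{CRW} disproved the conjecture with three compact convex
sets in $\RR^3$.

Both hypotheses of \cite[Theorem~3.4]{BCC} are themselves asymptotic
statements. We replace them by a condition on $m$ vectors, the
\emph{residuals}
\begin{equation}
g=(g_i)_{i\in I}=(z-T_iz)_{i\in I},\quad\text{where}\quad z\in S.
\end{equation}
They add up to $0$ and do not depend on $z$. Our main result,
Theorem~\ref{t:main}, states that every family of projectors with
residuals $g$ has the De Pierro property if and only if
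\begin{equation}\label{e:cond}
\RR g_1=\cdots=\RR g_m,\quad\text{or}\quad
\operatorname{span}\{g_i\}_{i\in I}=\HH,\quad\text{or}\quad
\dim\HH\leq2,
\end{equation}
and that convergence is then strong. For general nonexpansive operators,
the exact condition is that $g=0$ or $\dim\HH=1$. The first alternative
in \eqref{e:cond} is automatic for two sets. Under it, $Q^\eps y_0$
tends to $Qy_0$ in norm at an explicit rate, although both points are
only weak limits.

In Section~\ref{s2} we show that the iterates follow, for all time, the
flow of suitably translated operators. Section~\ref{s3} contains the
convergence results. In Section~\ref{s4} we prove that our conditions
and rates are optimal. We also show there that strong convergence of
\eqref{e:flow} cannot simply be deleted from \cite[Theorem~3.4]{BCC},
nor regularity from \cite{BE}.

\medskip\noindent
{\bfseries Notation.}
We write $\scal\cdot\cdot$ for the scalar product, $d_C$ and $P_C$ for
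the distance to and the projector onto a closed convex set $C$, with
$d_\emp=+\infty$, and $\alpha^+=\max\{\alpha,0\}$. When the operators
are projectors, $T_i=P_i=P_{C_i}$. Sums with no stated range are over
$I$.

\section{Approximation of under-relaxed iterations over an infinite
horizon}\label{s2}

Nonexpansiveness of $T_i$ amounts to
\begin{equation}\label{e:coco}
(\forall(x,y)\in\HH^2)\quad
2\scal{A_ix-A_iy}{x-y}\geq\|A_ix-A_iy\|^2,
\end{equation}
and therefore, for $0<\eps<1$,
\begin{equation}\label{e:energy}
\|(x-\eps A_ix)-(y-\eps A_iy)\|^2
\leq\|x-y\|^2-\eps(1-\eps)\|A_ix-A_iy\|^2.
\end{equation}
Summing \eqref{e:coco} over $i$ shows that each $A_i$ is constant on
$S$, so the residuals are well defined. Summing \eqref{e:energy} along
two $\eps$-cycles shows that they have the same vectors $A_iz_{i-1}$,
and hence are translates of each other. For unrelaxed projections, these
are the difference vectors of \cite{BBL}, which are used in \cite{ABRW}
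to describe the cycles by means of translated sets. If $T_i$ is a
projector, we also have
\begin{equation}\label{e:ray}
(\forall x\in\HH)(\forall s\geq-1)\quad A_i(x+sA_ix)=(1+s)A_ix.
\end{equation}

Given $p\in\HH^m$, let $S_p$ be the set of zeros of
$\sum_iA_i(\cdot+p_i)$ and let $x_p$ solve
\begin{equation}
x_p'(t)=-\sum_iA_i\big(x_p(t)+p_i\big),\qquad x_p(0)=y_0.
\end{equation}
This is \eqref{e:flow} for the nonexpansive operators
$T_i(\cdot+p_i)-p_i$. Thus, if $S_p\neq\emp$, then $x_p(t)$ converges
weakly to a point $Q_py_0\in S_p$. By monotonicity and weak lower
semicontinuity of the norm, $Q_p$ is nonexpansive and
\begin{equation}\label{e:fejer}
(\forall z\in S_p)(\forall t\geq0)\quad
\|Q_py_0-z\|\leq\|x_p(t)-z\|\leq\|y_0-z\|.
\end{equation}
Our starting point is that errors in the \emph{arguments} of the
operators need only be square integrable.

\begin{lemma}\label{l:L2}
Let $u$ be locally absolutely continuous, with $u(0)=y_0$ and
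$u'=-\sum_iA_i(u+p_i+e_i)$ a.e., where the functions $e_i$ are
measurable. Then
\begin{equation}
(\forall t\geq0)\quad
\|u(t)-x_p(t)\|^2\leq\sum_i\int_0^t\|e_i(s)\|^2ds.
\end{equation}
\end{lemma}
\begin{proof}
Set $b_i=A_i(u+p_i+e_i)-A_i(x_p+p_i)$. By \eqref{e:coco},
\[
\frac{d}{dt}\|u-x_p\|^2=-2\sum_i\scal{b_i}{u-x_p}
\leq\sum_i\big(2\scal{b_i}{e_i}-\|b_i\|^2\big)\leq\sum_i\|e_i\|^2.
\qedhere
\]
\end{proof}

As in \cite[Proposition~3.3]{BCC}, we now interpolate the iterates
linearly. The new ingredient is a choice of $p$ which makes the errors
square integrable on the whole half-line.

\begin{theorem}\label{t:shadow}
Let $\eps\in\left]0,1/2\right]$ and let $(z_0,\ldots,z_m)$ be an
$\eps$-cycle. Let $\lambda=0$ or, if the operators are projectors,
$\lambda\in\{0,1/2\}$. Set $h=\eps/(1-\lambda\eps)$ and
\begin{equation}
(\forall i\in I)\quad p_i=(1-\lambda)z_{i-1}+\lambda z_i-z_0.
\end{equation}
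Then $F^\eps\subset S_p$ and, for every $y_0\in\HH$,
\begin{equation}\label{e:shadow}
\|Q^\eps y_0-Q_py_0\|\leq\sup_{k\in\NN}\|(R^\eps)^ky_0-x_p(kh)\|
\leq m\eps\,d_{F^\eps}(y_0).
\end{equation}
\end{theorem}
\begin{proof}
Since the cycles are translates of each other, $p$ does not depend on
$z_0\in F^\eps$. Using \eqref{e:ray} if $\lambda=1/2$, we have
\begin{equation}\label{e:mid}
(\forall i\in I)(\forall y\in\HH)\quad
\eps A_iy=hA_i(y-\lambda\eps A_iy).
\end{equation}
Hence $h\sum_iA_i(z_0+p_i)=\eps\sum_iA_iz_{i-1}=0$, which gives
$F^\eps\subset S_p$. Now set $y_{k,0}=(R^\eps)^ky_0$,
$y_{k,i}=y_{k,i-1}-\eps A_iy_{k,i-1}$, and
$\Delta_{k,i}=A_iy_{k,i-1}-A_iz_{i-1}$. Telescoping \eqref{e:energy}
yields
\begin{equation}\label{e:sum}
\eps(1-\eps)\sum_{k\in\NN}\sum_i\|\Delta_{k,i}\|^2\leq\|y_0-z_0\|^2.
\end{equation}
For $k\in\NN$ and $\theta\in[0,1]$, set
$u((k+\theta)h)=y_{k,0}-\theta\eps\sum_j\Delta_{k,j}$. This function
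interpolates $(y_{k,0})_{k\in\NN}$. Since
\[
y_{k,i-1}-\lambda\eps A_iy_{k,i-1}
=y_{k,0}+p_i-\eps\sum_{j<i}\Delta_{k,j}-\lambda\eps\Delta_{k,i},
\]
\eqref{e:mid} shows that $u'=-\sum_iA_i(u+p_i+e_i)$ a.e., where
\[
e_i\big((k+\theta)h\big)=\eps\Big((\theta-1)\sum_{j<i}\Delta_{k,j}
+(\theta-\lambda)\Delta_{k,i}+\theta\sum_{j>i}\Delta_{k,j}\Big).
\]
The squares of $\theta-1$, $\theta-\lambda$, and $\theta$ have integrals
at most $1/3$ over $[0,1]$. By the Cauchy--Schwarz inequality,
\eqref{e:sum}, and $h\leq4\eps/3$,
\[
\sum_i\int_0^{+\infty}\|e_i\|^2
\leq\frac{m^2h\eps^2}{3}\sum_{k\in\NN}\sum_j\|\Delta_{k,j}\|^2
\leq m^2\eps^2\|y_0-z_0\|^2.
\]
Applying Lemma~\ref{l:L2} and minimizing over $z_0\in F^\eps$ gives the
second inequality in \eqref{e:shadow}. The first one follows by taking
weak limits.
\end{proof}

The next corollary settles the case of common fixed points. Its last
assertion contains \cite[Theorem~3.4]{BCC}.

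\begin{corollary}\label{c:gen}
Let $y_0\in\HH$, let $x$ solve \eqref{e:flow}, and let
$\eps\in\left]0,1/2\right]$.
\begin{enumerate}
\item\label{c:i}
If $g=0$, then $F^\eps\neq\emp$ and
$\|Q^\eps y_0-Qy_0\|\leq m\eps\,d_S(y_0)$.
\item\label{c:ii}
For every $z\in F^\eps$ and $t\geq0$,
$\|Q^\eps y_0-z\|\leq\|x(t)-z\|+\kappa\eps(1+\sqrt t)$, where $\kappa$
depends only on the operators and on an upper bound for
$\|y_0\|+\|z\|$.
\item\label{c:iii}
If $x(t)\to Qy_0$ strongly, then $Q^\eps y_0\to Qy_0$ strongly as
$\eps\to0$ if and only if $d_{F^\eps}(Qy_0)\to0$.
\end{enumerate}
\end{corollary}
\begin{proof}
We use Theorem~\ref{t:shadow} with $\lambda=0$.
\ref{c:i}: Each point of $S$ is a constant cycle, so $p=0$.
\ref{c:ii}: Since the $A_i$ are Lipschitz, $\|p\|=O(\eps)$ for bounded
$z$. Lemma~\ref{l:L2} with $u=x$ and $e_i=-p_i$ gives
$\|x(t)-x_p(t)\|\leq\sqrt t\,\|p\|$. Combine this with \eqref{e:fejer}
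and \eqref{e:shadow}.
\ref{c:iii}: Necessity is clear. Conversely, \ref{c:ii} with
$z=P_{F^\eps}Qy_0$ gives
$\varlimsup_{\eps\to0}\|Q^\eps y_0-Qy_0\|\leq\|x(t)-Qy_0\|$ for every
$t$.
\end{proof}

\section{Convergence of limit cycles}\label{s3}

\subsection{Strong convergence for collinear residuals}

We say that $g$ is \emph{alternating} if $g_{i+1}=-g_i$ for every
$i\in I$, where $g_{m+1}=g_1$. This is the case when $g=0$ or $m=2$.

\begin{theorem}\label{t:col}
Suppose that the operators are projectors and that
$\RR g_1=\cdots=\RR g_m\neq\{0\}$. Set $\gamma=\min_i\|g_i\|$ and
$\Gamma=\max_i\|g_i\|$, and let $0<\eps\leq\gamma/(2m\Gamma)$. Then
$F^\eps\neq\emp$ and
\begin{equation}\label{e:rate}
(\forall y_0\in\HH)\quad\|Q^\eps y_0-Qy_0\|\leq
m\eps\big(d_S(y_0)+3\Gamma\big)+\sqrt{3m\eps\Gamma/\gamma}\;d_S(y_0).
\end{equation}
If $g$ is alternating, the last term can be omitted.
\end{theorem}
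\begin{proof}
Write $g_i=\gamma_i\nu$ with $\|\nu\|=1$, and let $(r_0,\ldots,r_m)$ be
the unique solution of
\begin{equation}\label{e:r}
r_m=r_0\quad\text{and}\quad(\forall i\in I)\quad
r_i=(1-\eps)r_{i-1}-\eps\gamma_i.
\end{equation}
Then $\max_i|r_i|\leq\Gamma$, whence $|r_i-r_{i-1}|\leq2\eps\Gamma$.
Moreover $\sum_ir_i=0$. As any two indices are at cyclic distance at
most $m/2$, we get $|r_i|\leq m\eps\Gamma\leq\gamma/2$. Set
\begin{equation}\label{e:q}
\rho_i=(r_{i-1}+r_i)/2,\qquad s_i=\rho_i/\gamma_i,\qquad
q_i=\rho_i\nu=s_ig_i.
\end{equation}
Then $\sum_iq_i=0$ and $|s_i|\leq\sigma$, where
$\sigma=m\eps\Gamma/\gamma\leq1/2$.

Let $z\in S$. By \eqref{e:ray}, $A_i(z+r\nu)=(\gamma_i+r)\nu$ whenever
$|r|\leq\gamma$. Hence $z\in S_q$ and $(z+r_i\nu)_{0\leq i\leq m}$ is an
$\eps$-cycle. In particular, $d_{F^\eps}(y_0)\leq d_S(y_0)+\Gamma$.
Theorem~\ref{t:shadow} with $\lambda=1/2$ applies with
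$p_i=q_i-r_0\nu$. Since $Q_py_0=Q_q(y_0-r_0\nu)+r_0\nu$ is within
$2|r_0|$ of $Q_qy_0$, we obtain
\begin{equation}\label{e:Qq}
\|Q^\eps y_0-Q_qy_0\|\leq m\eps\big(d_S(y_0)+3\Gamma\big).
\end{equation}
If $g$ is alternating, then $r_i=-\eps\gamma_i/(2-\eps)$. Thus $q=0$,
and the proof is complete in this case.

In general, we must compare $y=x_q$ with the solution $x$ of
\eqref{e:flow}. Take $z=P_Sy_0$, note that $P_i(z+q_i)=P_iz$, and set
\[
c_i=P_ix,\quad\tilde c_i=P_i(y+q_i),\quad
\alpha_i=\scal{g_i}{P_iz-c_i},\quad
\beta_i=\scal{g_i}{P_iz-\tilde c_i}.
\]
Since $A_iv$ is normal to $C_i$ at $P_iv$ for every $v\in\HH$, we have
$\alpha_i\geq0$, $\beta_i\geq0$, and
\begin{align*}
-\frac12\frac d{dt}\|y-z\|^2
&=\sum_i\scal{A_i(y+q_i)-A_i(z+q_i)}{y-z}\\
&\geq\sum_i\scal{A_i(y+q_i)-(1+s_i)g_i}{\tilde c_i-P_iz}
\geq\sum_i(1+s_i)\beta_i.
\end{align*}
Therefore $\sum_i\int_0^{+\infty}\beta_i\leq d_S^2(y_0)$. The same
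computation with $q=0$ gives
$\sum_i\int_0^{+\infty}\alpha_i\leq d_S^2(y_0)/2$. Next, set
$b_i=A_ix-A_i(y+q_i)+q_i$. Then $x'-y'=-\sum_ib_i$ and
$x-y=b_i+c_i-\tilde c_i$. Using normality again, we find
\[
-\frac12\frac d{dt}\|x-y\|^2\geq\sum_i\scal{b_i}{c_i-\tilde c_i}
\geq\sum_i\scal{q_i}{c_i-\tilde c_i}=\sum_is_i(\beta_i-\alpha_i).
\]
Integration yields $\|x(t)-y(t)\|^2\leq3\sigma d_S^2(y_0)$ for every
$t$. Hence $\|Qy_0-Q_qy_0\|\leq\sqrt{3\sigma}\,d_S(y_0)$, and
\eqref{e:rate} follows from \eqref{e:Qq}.
\end{proof}

Together with Corollary~\ref{c:gen}\ref{c:i}, this proves the conjecture
for two sets in every Hilbert space.

\begin{corollary}
Suppose that $m=2$ and that $T_1$ and $T_2$ are projectors. Then, for
every $\eps\in\left]0,1/4\right]$ and $y_0\in\HH$, we have
$F^\eps\neq\emp$ and
$\|Q^\eps y_0-Qy_0\|\leq2\eps(d_S(y_0)+3\|g_1\|)$.
\end{corollary}

\subsection{Convergence in finite dimension}

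The remaining positive cases are closer to \cite{BCC}. The first one
removes the boundedness assumption from the finite-dimensional case of
\cite[Theorem~2.8(iii)]{BCC}. In the other two, we verify
\eqref{e:stab}.

\begin{proposition}\label{p:low}
The strong De Pierro property holds in each of the following cases.
\begin{enumerate}
\item\label{p:i} $\dim\HH<+\infty$ and $S$ is a singleton.
\item\label{p:ii} $\dim\HH=1$.
\item\label{p:iii} The operators are projectors, and either
$\operatorname{span}\{g_i\}_{i\in I}=\HH$ or $\dim\HH=2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\ref{p:i}: Let $S=\{z\}$ and let $B$ be a closed ball centered at $z$.
On $\partial B$,
$\scal{\sum_iA_ix}{x-z}\geq\frac12\sum_i\|A_ix-g_i\|^2>0$. Moreover,
$(\Id-R^\eps)/\eps\to\sum_iA_i$ uniformly on this compact set
\cite[Lemma~3.1]{BCC}. Thus $\scal{x-R^\eps x}{x-z}>0$ on $\partial B$
for small $\eps$. By Brouwer's theorem, $F^\eps$ meets $B$. Being convex
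and disjoint from $\partial B$, it is contained in $B$.

In the other cases we may now assume that $S$ is not a singleton. By
Corollary~\ref{c:gen}\ref{c:iii}, it suffices to prove \eqref{e:stab}.
By density, we may take $z$ in the relative interior of $S$.

\ref{p:ii}: For small $\eps$, the points $z-\eps\sum_{j\leq i}g_j$ lie
in $S$, and hence form a cycle.

\ref{p:iii}: For $v,v'\in S$, we have
$\scal{g_i}{v'-v}=\scal{A_iv}{P_iv'-P_iv}\leq0$. By symmetry,
$g_i\perp S-S$. So the residuals do not span $\HH$, and $\dim\HH=2$. By
Corollary~\ref{c:gen}\ref{c:i} we may assume that $g\neq0$. Then $S$
lies in a line with unit normal $\nu$, and $g_i=\gamma_i\nu$. We claim
that there are closed intervals $J_i$ such that
\begin{equation}\label{e:J}
P_i(z+r\nu)=z+(P_{J_i}r)\nu\quad\text{for small }|r|.
\end{equation}
If $\gamma_i\neq0$, take $J_i=\{-\gamma_i\}$. If $\gamma_i=0$, then
$S\subset C_i$. In this case, either $\scal{\cdot-z}{\nu}\leq0$ on
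$C_i$, and $P_i(z+r\nu)=z$ for $r>0$; or, by convexity, $z+r\nu\in C_i$
for small $r>0$. The same alternative holds for $-\nu$, so \eqref{e:J}
holds with $J_i$ equal to $\{0\}$, a half-line, or $\RR$. Since some
$J_i$ is a singleton, the average of the $P_{J_i}$ is a strict
contraction, and it fixes $0$. By \ref{p:i}, the $\eps$-cycles of
$(P_{J_i})_{i\in I}$ tend to $0$. Through \eqref{e:J}, they provide
$\eps$-cycles of $(P_i)_{i\in I}$ which tend to $z$.
\end{proof}

\section{Sharpness of the convergence results}\label{s4}

Several of our examples use the device behind \cite[Example~3.6]{BCC}
and \cite{CRW}: all the sets but one are cylinders, and the remaining
set selects the height of the cycle. We first put it in a general form.

Let $V$ and $Y$ be Hilbert spaces and let $(B_i)_{i\in I}$ be nonempty
closed convex subsets of $V$, with $B_m$ a singleton. The average and
the under-relaxed compositions of $(P_{B_i})_{i\in I}$ are strict
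contractions. Denote their fixed points by $v^0$ and $v^\eps$
($0<\eps\leq1$). Let $w_i^\eps\in B_i$ be the projection computed at
step $i$ of the cycle issued from $v^\eps$, and let
$w_i^0=P_{B_i}v^0$. With $\mu=1-\eps$, the fixed point equation reads
$v^\eps=\sum_i\mu^{m-i}w_i^\eps/\sum_i\mu^{m-i}$. In view of
\eqref{e:ray}, it follows that
\begin{equation}\label{e:a}
v^\eps\in[w_1^\eps,a^\eps]\quad\text{and}\quad
w_1^\eps=P_{B_1}a^\eps,\quad\text{where}\quad
a^\eps=\frac{\sum_{i=2}^m\mu^{m-i}w_i^\eps}{\sum_{i=2}^m\mu^{m-i}}.
\end{equation}
Shifting the indices cyclically gives a formula for each $w_i^\eps$.

\begin{lemma}\label{l:lift}
In $\HH=V\times Y$, let $C_1\subset B_1\times Y$ be closed and convex,
and let $C_i=B_i\times Y$ for $i\geq2$. Let $\eps\in[0,1]$, write
$F^0=S$, and suppose that
$G^\eps=\menge{\eta\in Y}{(w_1^\eps,\eta)\in C_1}\neq\emp$.
\begin{enumerate}
\item\label{l:i}
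$F^\eps\supset\{v^\eps\}\times G^\eps$, with equality if $\eps<1$.
\item\label{l:ii}
Suppose that $B_1$ is a ball of radius $1$, that
$w_1^\eps\in\partial B_1$, and that $C_1=\cconv M$ with $M$ bounded.
Let $\ell\colon Y\to\RR$ be continuous and affine, with
$\ell(\eta)\leq0$ for all $(v,\eta)\in M$ such that $v$ is in some
neighborhood of $w_1^\eps$. Then $\ell\leq0$ on $G^\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{l:i}: If $\eta\in G^\eps$, then
$P_1(v^\eps,\eta)=(w_1^\eps,\eta)$, which gives the inclusion. If
$\eps<1$, any other cycle (or point of $S$) is a translate of this one
with the same vectors $A_iz_{i-1}$. For $i=m$, this forces the
translation to have zero $V$-component. For $i=1$, it then forces the
new height to lie in $G^\eps$.

\ref{l:ii}: Let $\nu$ be the outer unit normal at $w=w_1^\eps$. On
$B_1$, $\scal\nu{w-v}\geq\|w-v\|^2/2$. Hence, for large $\kappa$,
$\ell(\eta)\leq\kappa\scal\nu{w-v}$ on $M$, and thus on $C_1$. Take
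$v=w$.
\end{proof}

\subsection{Characterization of the residuals that force convergence}

\begin{theorem}\label{t:main}
Let $g\in\HH^m$ satisfy $\sum_ig_i=0$.
\begin{enumerate}
\item\label{t:i}
If \eqref{e:cond} holds, every family of projectors with residuals $g$
has the strong De Pierro property. Otherwise, some family of projectors
onto compact convex sets has residuals $g$ and lacks the De Pierro
property.
\item\label{t:ii}
If $g=0$ or $\dim\HH=1$, every family of nonexpansive operators with
residuals $g$ has the strong De Pierro property. Otherwise, some such
family lacks the De Pierro property.
\end{enumerate}
\end{theorem}
\begin{proof}
The positive assertions follow from Corollary~\ref{c:gen}\ref{c:i},
Theorem~\ref{t:col}, and Proposition~\ref{p:low}. In the examples below
all the points of the cycles oscillate, so we are free to shift the
indices cyclically.

\ref{t:i}: We adapt the zigzag of \cite{CRW}. If \eqref{e:cond} fails,
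we can write $\HH=V\times\RR$, where $\dim V\geq2$ and $V$ contains the
residuals, and assume that some $g_i$ is not in $\RR g_1$. Let
$B_i=\{-g_i\}$ for $i\geq2$, so that
\[
a^\eps=-\frac{\sum_{i=2}^m(1-\eps)^{m-i}g_i}
{\sum_{i=2}^m(1-\eps)^{m-i}}\quad\text{and}\quad a^0=\frac{g_1}{m-1}.
\]
The component of $a^\eps$ orthogonal to $g_1$ is a nonzero rational
function of $\eps$. If $g_1\neq0$, set $\nu=g_1/\|g_1\|$. If $g_1=0$,
then $a^\eps=\eps^k(b+o(1))$ for some $k\geq1$ and $b\neq0$; choose a
unit vector $\nu\in V$ with $\scal\nu b>0$ and $b\notin\RR\nu$. Let
$B_1$ be the ball of radius $1$ centered at $-g_1-\nu$. In both cases,
$w_1^0=-g_1$, $v^0=0$, and $a^\eps\notin B_1\cup\RR\nu$ for small
$\eps>0$. By \eqref{e:a},
$w_1^\eps\in\partial B_1\smallsetminus\{-g_1\}$ and $w_1^\eps\to-g_1$.
Choose $\eps_n\downarrow0$ such that the points $w_1^{\eps_n}$ are
distinct, and set
\[
C_1=\cconv\menge{(w_1^{\eps_n},(-1)^n)}{n\in\NN}.
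\]
Then $G^0=[-1,1]$. Since $w_1^{\eps_n}$ is isolated in this sequence,
Lemma~\ref{l:lift}\ref{l:ii} gives $G^{\eps_n}=\{(-1)^n\}$. By
Lemma~\ref{l:lift}\ref{l:i}, $S=\{0\}\times[-1,1]$, the residuals are
$g$, and the unique $\eps_n$-cycle lies at height $(-1)^n$. Finally,
$C_1$ is compact, and replacing $C_i$ by $B_i\times[-1,1]$ for $i\geq2$
changes nothing on the invariant slab $V\times[-1,1]$.

\ref{t:ii}: Assume that $g_1\neq0$, set $e=g_1/\|g_1\|$, and let
$f\perp e$ be a unit vector. Define $\varphi\colon[-1,1]^2\to[-1,1]$ by
\[
\varphi(s,w)=w-\frac{s^4}{41}\big(w-\sin(1/s)\big),\qquad
\varphi(0,w)=w.
\]
Since $|\partial_s\varphi|\leq9s^2/41$ and
$\partial_w\varphi=1-s^4/41$, we have $\|\nabla\varphi\|\leq1$. Extend
$\varphi$ to $\RR^2$ by composing it with the projector onto the square.
The operators
\[
T_1x=\scal xff-g_1,\quad
T_2x=\varphi\big(\scal xe,\scal xf\big)f-g_2,\quad
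T_ix=x-g_i\quad(i\geq3)
\]
are nonexpansive, $0\in S$, and the residuals are $g$. Consider an
$\eps$-cycle and write $z_0=v+wf$ with $v\perp f$. Then $z_1=v'+wf$,
where $v'=v-\eps(v+g_1)$. The equation $\sum_iA_iz_{i-1}=0$ means that
$v+v'=0$ and $w=\varphi(s,w)$, where $s=\scal{v'}e$. Thus
$s=-\eps\|g_1\|/(2-\eps)$ and, for small $\eps$, $w=\sin(1/s)$, which
has no limit.
\end{proof}

\begin{corollary}
All families of $m$ projectors on $\HH$ with $S\neq\emp$ have the
De Pierro property if and only if $m=2$ or $\dim\HH\leq2$.
\end{corollary}
\begin{proof}
In these cases \eqref{e:cond} always holds. In the others it fails for
$g=(\nu,-\nu,0,\ldots,0)$ with $\nu\neq0$.
\end{proof}

\subsection{Optimality of the rates}

Suppose that $\sum_ig_i=0$ and $\RR g_1=\cdots=\RR g_m$. Let
$\omega_g(\eps)$ be the supremum of $\|Q^\eps y_0-Qy_0\|$ over all
families of projectors with residuals $g$ and all $y_0$ such that
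$d_S(y_0)\leq3$.

\begin{theorem}\label{t:opt}
Suppose that $\dim\HH\geq4$. As $\eps\to0$, $\omega_g(\eps)$ lies
between two positive multiples of $\eps$ if $g$ is alternating, and
between two positive multiples of $\sqrt\eps$ otherwise.
\end{theorem}
\begin{proof}
Only the lower bounds remain to be proved. If $g\neq0$ is alternating,
the sets $C_i=\{-g_i\}$ give the error $|r_0|=\eps\|g_1\|/(2-\eps)$.

Let $g=0$. In a plane, take $C_1=\{\xi_1\leq0\}$ and
$C_2=\{\xi_1+\xi_2\leq0\}$, and let $C_i=\HH$ for $i\geq3$. By
\eqref{e:sum}, the iteration started at $y$ has the same limit as the
iteration started at $y-\eps A_1y$ with $C_1$ and $C_2$ interchanged.
Since $Q$ does not depend on the order,
$\|Qy-Q(y-\eps A_iy)\|\leq2\omega_0(\eps)$ for $i\in\{1,2\}$ and
$d_S(y)\leq3$. If $\varliminf\omega_0(\eps)/\eps=0$, then iterating this
inequality $\lfloor t/\eps\rfloor$ times gives
$Qy=Q(P_iy+e^{-t}A_iy)$ for every $t>0$, whence $Qy=QP_iy$. This is
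impossible for $y=(1,0)$, because $P_1y=0$ and $P_1P_2y=(0,-1/2)$ both
lie in $S$.

From now on $g$ is not alternating. We use the notation
\eqref{e:r}--\eqref{e:q}. The idea is that the translations $q_i$ act as
unequal weights $1+s_i$.

\smallskip\noindent\emph{Step 1: the weights.}
By \eqref{e:r}, $r_i/\eps\to\hat r_i$, where
$\hat r_{i-1}-\hat r_i=\gamma_i$ and $\sum_i\hat r_i=0$. The numbers
$\hat\rho_i=(\hat r_{i-1}+\hat r_i)/2$ satisfy
$\sum_i\hat\rho_i\gamma_i=0$ and
$2(\hat\rho_i-\hat\rho_{i+1})=\gamma_i+\gamma_{i+1}$. If the ratios
$\hat\rho_i/\gamma_i$ were all equal, they would therefore vanish, and
$g$ would be alternating. Hence there are $j,k\in I$ and $c>0$ such that
\[
\delta=\frac{s_j-s_k}{2+s_j+s_k}\sim c\eps;\qquad\text{note that}\quad
\frac{1+s_j}{1+s_k}=\frac{1+\delta}{1-\delta}.
\]

\noindent\emph{Step 2: a flow which is sensitive to the weights.}
Set $L=1/(2\sqrt\delta)$ and define, on $\RR^3$,
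\[
\ell_0=\xi_1-L\xi_2,\qquad\ell_1=\xi_1+L\xi_2,\qquad
\ell_2=1+(L+1/2)\xi_2+\xi_3/2.
\]
Let $\psi_j=\max\{0,\ell_1,\ell_2\}$, $\psi_k=\ell_0^+$, and $\psi_i=0$
otherwise. For $\vartheta\in\{0,\delta\}$ and small $\delta$, we claim
that the subgradient trajectory of
$(1+\vartheta)\psi_j+(1-\vartheta)\psi_k$ issued from $(2,0,0)$ consists
of the following three segments.
\begin{itemize}
\item
It equals $(2-2t,-2\vartheta Lt,0)$ until $\ell_2=\ell_1$, which happens
at $t_*=1/(2-\vartheta L)$. Meanwhile $\ell_1\geq\ell_2$, and
$\ell_0,\ell_1>0$ because $\vartheta L^2\leq1/4$.
\item
It then has velocity
$-(1+\vartheta)\nabla\ell_2-(1-\vartheta)\nabla\ell_0
=-(1,\frac12,\frac12)+o(1)$. Here $\ell_0$ and $\ell_2-\ell_1$ increase,
while $\ell_2$ decreases until it vanishes.
\item
It then has velocity $-(1-\vartheta)(\nabla\ell_0+\kappa\nabla\ell_2)$,
where $\kappa=L(L+1/2)/\|\nabla\ell_2\|^2\in\left]0,1\right[$. Here
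$\ell_2=0$, while $\ell_0$ decreases until it vanishes, at a point
$\zeta^\vartheta$.
\end{itemize}
The claim will follow once we know that $\ell_1(\zeta^\vartheta)<0$.
Indeed, we then have $\ell_1\leq\ell_2$ on the last two segments, so all
the velocities are negative subgradients, and every $\psi_i$ vanishes at
$\zeta^\vartheta$. The vector $N=(1,1/L,-2-1/L)$ is orthogonal to
$\nabla\ell_0$ and $\nabla\ell_2$. Therefore
\begin{equation}\label{e:N}
\zeta^\vartheta=(0,0,-2)+\zeta^\vartheta_1N\quad\text{and}\quad
\scal N{\zeta^\vartheta}=2-\frac{2(1+\vartheta)}{2-\vartheta L}=1+o(1).
\end{equation}
Since $\|N\|^2\to5$, we get $\zeta_1^\vartheta\to-3/5$ and
$\ell_1(\zeta^\vartheta)=2\zeta_1^\vartheta<0$, as required. Moreover,
\eqref{e:N} gives $\scal N{\zeta^0-\zeta^\delta}\geq\delta L/2$, so that
$\|\zeta^0-\zeta^\delta\|\geq\sqrt\delta/10$.

\smallskip\noindent\emph{Step 3: realization by projectors.}
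Fix $\eps$, let $\tau>0$, and work in a subspace $\RR\nu\oplus\RR^3$ of
$\HH$, with coordinates $(r,\xi)$. Set
\[
C_i=\{\chi_i\leq0\},\quad\text{where}\quad
\chi_i(r,\xi)=(r+\gamma_i)\sign\gamma_i+\tau\psi_i(\xi)/|\gamma_i|.
\]
If all the $\psi_i$ vanish at $\xi$, then $P_i(0,\xi)=(-\gamma_i,\xi)$.
Hence the residuals are $g$, and $(0,\xi)\in S\subset S_q$. Taking
$\xi=(0,0,-2)$ shows that $y_0=(0,(2,0,0))$ satisfies $d_S(y_0)\leq3$.

The function $\chi_i$ is $(1+O(\tau^2))$-Lipschitz, and $C_i$ is reached
by moving a distance $\chi_i^+$ parallel to $\nu$. Thus
$d_{C_i}=(1+O(\tau^2))\chi_i^+$. Now $x_q$ is a gradient trajectory of
\[
\Phi(r,\xi)=\frac12\sum_i
\big(d_{C_i}^2(r+\rho_i,\xi)-(\gamma_i+\rho_i)^2\big).
\]
Set $\psi=\sum_i(1+s_i)\psi_i$. Using
$(\chi^+)^2-b^2\geq2b(\chi-b)$ with $b=|\gamma_i+\rho_i|$, and
$\sum_i(\gamma_i+\rho_i)=0$, we obtain, uniformly on bounded sets,
\[
\Phi(r,\xi)\geq\tau\psi(\xi)-O(\tau^2)\quad\text{and}\quad
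\Phi(0,\xi)=\tau\psi(\xi)+O(\tau^2).
\]
Let $\zeta$ be the subgradient trajectory of $\psi$ issued from
$(2,0,0)$. Up to a time change, it is that of Step~2 with
$\vartheta=\delta$. Write $x_q(t/\tau)=(r(t),\xi(t))$; this curve is
bounded uniformly in $\tau$ by \eqref{e:fejer}. By convexity,
\[
\frac12\frac d{dt}\|(r,\xi)-(0,\zeta)\|^2
\leq\frac{\Phi(0,\zeta)-\Phi(r,\xi)}\tau+\psi(\xi)-\psi(\zeta)
\leq O(\tau).
\]
Since $\zeta$ reaches $\zeta^\delta$ in finite time, \eqref{e:fejer}
shows that $Q_qy_0\to(0,\zeta^\delta)$ as $\tau\to0$. The same argument
with $q=0$ gives $Qy_0\to(0,\zeta^0)$. By \eqref{e:Qq},
$\omega_g(\eps)\geq\sqrt\delta/10-3m\eps(1+\Gamma)$, and
$\delta\sim c\eps$.
\end{proof}

\begin{remark}
The sets in Step~3 are polyhedra which depend on $\eps$.
Theorem~\ref{t:opt} concerns uniform bounds such as \eqref{e:rate}, and
a given family may converge faster. We do not determine the worst-case
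order for non-alternating $g$ when $\dim\HH\leq3$.
\end{remark}

\subsection{Divergence under stability and for affine subspaces}

The results of Section~\ref{s3} might suggest that strong convergence of
\eqref{e:flow} is always superfluous in \cite[Theorem~3.4]{BCC}. This is
not so, even if only weak convergence of the cycles is sought.

\begin{theorem}
There exist three closed convex subsets of a separable Hilbert space,
one of them bounded, and a point $y_0$, such that $S\neq\emp$ and
\eqref{e:stab} holds, but $Q^\eps y_0$ does not converge weakly as
$\eps\to0$.
\end{theorem}
\begin{proof}
Let $X=\ell^2$ and $E=\{0\}\times X$. Hundal's example \cite{Hundal}
(see also \cite{BT}) provides a closed convex cone
$K\subset\left[0,+\infty\right[\times X$ with $K\cap E=\{0\}$, and a
sequence $u_{k+1}=P_EP_Ku_k$ in $E$ with $\inf_k\|u_k\|>0$. The first
coordinate of $u_k-P_Ku_k$ is nonpositive. We may therefore replace $K$
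by the closure of $K+\left[0,+\infty\right[(1,0)$ without affecting
these properties, and assume that $(1,0)\in K$.

\smallskip\noindent\emph{Step 1: a trajectory which stays away from
$0$.}
The numbers $\delta_k=\|u_k-P_Ku_k\|+\|P_Ku_k-u_{k+1}\|$ are square
summable, since $\delta_k^2\leq2(\|u_k\|^2-\|u_{k+1}\|^2)$. Moreover,
\[
u_{k+1}-u_k=-(\Id-P_K)u_k-(\Id-P_E)P_Ku_k-(\Id-P_E)u_{k+1}.
\]
Thus Lemma~\ref{l:L2} applies to the family $(P_K,P_E,P_E)$ and to the
linear interpolation of $(u_k)_{k\in\NN}$, with $p=0$ and
$\|e_i\|\leq\delta_k$ on $[k,k+1]$. Starting from a large index, we
obtain a solution of
\[
u'=-(u-P_Ku)-2(u-P_Eu)
\]
which is bounded away from $0$. By homogeneity, we may assume that
$\|u\|\geq9$. Set $\delta=d_K(u)+d_E(u)$. Since
$(\|u\|^2)'=-2d_K^2(u)-4d_E^2(u)$, $u$ is bounded and $\delta$ is square
integrable. As $\delta$ is also Lipschitz, it tends to $0$, and after a
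shift in time $\delta\leq1/2$. Write $P_Ku(t)=(\tau(t),\xi(t))$. Then
$\tau\leq\delta$ and $\|u-(0,\xi)\|\leq2\delta$. Hence $\|\xi\|\geq8$,
and $\tau>0$ because $K\cap E=\{0\}$. Choose $t_n\to+\infty$ such that
$t_n\delta(t_n)^2\to0$ and $(\tau(t_n))_{n\in\NN}$ is strictly
decreasing, and set $\xi_n=\xi(t_n)$.

\smallskip\noindent\emph{Step 2: the sets.}
Take $V=\RR^2$, $Y=X\times\RR$, $B_2=\{(-1,0)\}$, and $B_3=\{(1,0)\}$.
Let $B_1$ be the unit disk centered at $(-1,1)/\sqrt2$, and let $B_1^+$
be its part with nonnegative second coordinate. In \eqref{e:a},
$a^\eps=(\eps/(2-\eps),0)$. So $w_1^\eps\in\partial B_1$ depends
continuously on $\eps$, $w_1^\eps=(\eps/4,\eps/4)+O(\eps^2)$, and
$v^\eps=O(\eps)$. Discarding finitely many indices, we can choose
$\eps_n\sim4\tau(t_n)$ such that $w_1^{\eps_n}$ has second coordinate
$\tau(t_n)$ and positive first coordinate. Define $C_2$ and $C_3$ as in
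Lemma~\ref{l:lift}, and let $C_1=\cconv M$, where
\begin{multline*}
M=\menge{((0,\tau(t)),\xi(t),0)}{t\geq0}
\cup\big(B_1^+\times\{0\}\times[-1,1]\big)\\
\cup\menge{(w_1^{\eps_n},\xi_n,(-1)^n)}{n\in\NN}.
\end{multline*}
Then $C_1$ is bounded and contained in both $B_1\times Y$ and
$\RR\times K\times[-1,1]$. Since $K\cap E=\{0\}$, we have
$G^0=\{0\}\times[-1,1]$, and $G^0\subset G^\eps$ for small $\eps$. Thus
\eqref{e:stab} follows from Lemma~\ref{l:lift}\ref{l:i}.

\smallskip\noindent\emph{Step 3: oscillation.}
Set $x(t)=(0,u(t),0)$ and $y_0=x(0)$. The projection of $x(t)$ onto
$\RR\times K\times[-1,1]$ belongs to $M$, so it equals $P_1x(t)$. Hence
$x$ solves \eqref{e:flow}. The points
$z_n=(v^{\eps_n},\xi_n,(-1)^n)\in F^{\eps_n}$ are bounded,
$\|x(t_n)-z_n\|\to1$, and $\eps_n\sqrt{t_n}\to0$. By
Corollary~\ref{c:gen}\ref{c:ii}, $\|Q^{\eps_n}y_0-z_n\|\leq2$ for large
$n$. Write $Q^{\eps_n}y_0=(v^{\eps_n},\bar\xi_n,\eta_n)$. Then
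$\|\bar\xi_n-\xi_n\|\leq\|\xi_n\|/4$. Now consider
\[
\ell(\xi,\eta)=2\scal\xi{\xi_n}/\|\xi_n\|^2-1-(-1)^n\eta.
\]
A point of $M$ whose $V$-component is near $w_1^{\eps_n}$ has its
$Y$-component in $\{0\}\times[-1,1]$ or equal to $(\xi_n,(-1)^n)$, and
$\ell\leq0$ there. By Lemma~\ref{l:lift}\ref{l:ii},
$\ell(\bar\xi_n,\eta_n)\leq0$. Thus $(-1)^n\eta_n\geq1/2$ for large $n$.
\end{proof}

We conclude with affine subspaces. The next result shows that regularity
cannot be omitted from the theorem of \cite{BE}, even when cycles exist
for all parameters. It also shows that the weak convergence in
\cite[Corollary~3.9(i)]{BCC} cannot be improved to strong convergence.

\begin{theorem}
There exist three closed affine subspaces of a separable Hilbert space
such that $S$ is a singleton, $F^\eps\neq\emp$ for every
$\eps\in\left]0,1\right]$, and, for every $y_0$, $Q^\eps y_0$ is
unbounded as $\eps\to0$. One can instead arrange that $Q^\eps y_0$
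converges weakly but not strongly.
\end{theorem}
\begin{proof}
Let $V=\ell^2(\NN;\RR^2)$, $c_n=1/(n+2)$, and
$u_n=(\sqrt{1-c_n^2},c_n)$. Take
\[
B_1=\bigoplus_{n\in\NN}\RR u_n,\qquad
B_2=\bigoplus_{n\in\NN}\RR(0,1),\qquad
B_3=\big\{\big((2^{-n},0)\big)_{n\in\NN}\big\}.
\]
Write $w_1^\eps=(\alpha_nu_n)_{n\in\NN}$ and
$w_2^\eps=((0,\beta_n))_{n\in\NN}$, and set
$b_n=2^{-n}\sqrt{1-c_n^2}$. By \eqref{e:a} and its cyclic shift,
$(1+\mu)\alpha_n=\mu c_n\beta_n+b_n$ and $(1+\mu)\beta_n=c_n\alpha_n$.
Hence
\[
\alpha_n=\frac{b_n}{(1+\mu)(1-c_n^2\rho)},\quad\text{where}\quad
\rho=\frac\mu{(1+\mu)^2}.
\]
In particular, $w_1^\eps$, $w_2^\eps$, and $v^\eps$ are continuous in
$\eps\in[0,1]$. The map $\eps\mapsto\rho$ is a homeomorphism onto
$[0,1/4]$. If a signed measure $\pi$ on $[0,1/4]$ annihilates every
function $1/(1-c_n^2\rho)$, then the analytic function
$s\mapsto\int(1-s\rho)^{-1}d\pi(\rho)$ has zeros accumulating at $0$.
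All the moments of $\pi$ then vanish, and $\pi=0$. Consequently, the
functions $\eps\mapsto\alpha_n$ span a dense subspace of $C([0,1])$.

Given positive numbers $(M_k)_{k\geq2}$, choose continuous functions
$\phi_k\colon[0,1]\to[0,M_k]$ with disjoint supports in
$\left]0,1\right[$ and $\phi_k(1/k)=M_k$. By density, there are
$f_k\in V$ such that $|\scal{f_k}{w_1^\eps}-\phi_k(\eps)|\leq2^{-k}$ on
$[0,1]$. Let $Y=\ell^2(\{2,3,\ldots\})$ and apply
Lemma~\ref{l:lift}\ref{l:i} to the closed vector subspace
\[
C_1=\menge{(v,\eta)\in B_1\times Y}
{(\forall k\geq2)\;\eta_k=\scal{f_k}v}.
\]
For every $\eps\in[0,1]$, $G^\eps$ consists of the single point
$\eta^\eps=(\scal{f_k}{w_1^\eps})_{k\geq2}$, which lies at distance less
than $1/3$ from $(\phi_k(\eps))_{k\geq2}$. Thus $S=\{(v^0,\eta^0)\}$,
$F^1\neq\emp$, and $F^\eps=\{(v^\eps,\eta^\eps)\}$ for $0<\eps<1$. If
$M_k=k$, then $\|\eta^{1/k}\|\to+\infty$. If $M_k=1$, then $\eta^\eps$
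is bounded and converges coordinatewise, hence weakly, to $\eta^0$,
whereas $\|\eta^0\|<1/3$ and $\|\eta^{1/k}\|>2/3$.
\end{proof}

\end{document}
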